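# A general result on the electroneutral limit in electrophoresis: From drift–Poisson equations to entropy solutions of Kohlrausch's system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study any number of ionic species drifting along a line in their self-consistent electric field, under a constant applied current and without diffusion. As the permittivity vanishes, we show that the concentrations and the field converge strongly to the unique entropy solution of the hyperbolic system of electrophoresis. The result is global in time and covers shocks. The data may be large and of unbounded variation, and individual species may be absent. The central estimate is a gradient bound for exponential time averages of the ionic currents. We illustrate the result with the classical moving boundary.

## 1. Introduction

Ions driven through an electrolyte by a strong current are classically described by a system of conservation laws due to Kohlrausch [18]. It underlies the moving boundary method, isotachophoresis and zone electrophoresis [3], and related equations govern current-carrying plasmas [12]. It is also a standard example of a Temple system [10]. Its kinetic formulation and compactness were studied in [16], and the $L^\infty$ theory of strictly hyperbolic Temple systems in [4, 5].

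The system rests on "electroneutrality": Gauss's law is replaced by the constraint that the net charge vanishes. This amounts to setting a scaled permittivity $\varepsilon$ equal to zero.

The limit $\varepsilon\to0$ has been justified in various settings with a fixed positive diffusion, where the limit problem is parabolic [15, 17, 9, 26]. For electrophoresis, the closest result is that of Fife, Palusinski and Su [14], who proved that traveling waves of a diffusive model depend regularly on $\varepsilon$ at $\varepsilon=0$. To our knowledge, convergence of the Cauchy problem to the hyperbolic system after shocks have formed has remained open, even for three species.

There are three obstacles. The natural entropies dissipate only derivatives of the electric field. No uniform pointwise bounds on the field or the concentrations are available. Finally, the kinetic entropies of the limit system are not dissipated when $\varepsilon>0$.

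We therefore estimate exponential time averages of the ionic currents. Bounding an exponential average through its own transport equation, and recovering the solution from a first-order identity, is a technique used for scalar nonlocal laws by Coclite, Coron, De Nitti, Keimer and Pflug [7]; see [8] for other kernels. Their bound is in total variation. Ours is a weighted $H^1$ bound (Theorem 3.1), which exploits the fact that different species move at different speeds.

Let $\mu_i$ be the signed mobility of species $i$ and $u_i\ge0$ its partial conductivity, so that $u_i/\mu_i$ is its charge density. On $\Omega_T=(0,T)\times\mathbb R$ we consider

$$\partial_tu_i+\mu_i\partial_x(Eu_i)=0,\qquad \varepsilon\partial_xE=\sum_i\frac{u_i}{\mu_i},\qquad \varepsilon\partial_tE+E\sum_iu_i=1,\tag{1}$$

for $i=1,\dots,N$, with $u(0,\cdot)=u^0$ and $E(0,\cdot)=E^0$. The last equation prescribes the total current. Kohlrausch's system is

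$$\partial_tu_i+\mu_i\partial_x(Eu_i)=0,\qquad \sum_i\frac{u_i}{\mu_i}=0,\qquad E=\frac1{\sum_iu_i},\qquad u(0,\cdot)=u^0.\tag{2}$$

Theorem 2.1 constructs global weak solutions $(u^\varepsilon,E^\varepsilon)$ of (1), which coincide with the bounded solution whenever one exists. In Theorem 6.2 we prove that, for every $T>0$,

$$u^\varepsilon\to u\ \text{ in }L^1_{\rm loc},\qquad E^\varepsilon\to E\ \text{ in }L^2_{\rm loc},$$

where $u$ is the unique entropy solution of (2). Thus space charge alone selects the admissible shocks. Throughout, $L^p_{\rm loc}$ refers to compact subsets of $[0,T]\times\mathbb R$.

## 2. Preliminary results on the two systems

**Assumption 2.1 (Input data).**

- $N\ge3$, and $\mu_1<\dots<\mu_N$ are nonzero with $\mu_1<0<\mu_N$.
- $E^0$ is a positive constant.
- $u^0\in L^\infty(\mathbb R;[0,\infty)^N)$ satisfies $\sum_iu_i^0/\mu_i=0$ and $K^0:=\sum_iu_i^0/\mu_i^2\ge c_0>0$.

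Species with equal mobilities can be added together. We do not require $E^0\sum_iu_i^0=1$, so an initial layer is allowed. We write

$$j_i=Eu_i,\quad J=\sum_ij_i,\quad \rho=\sum_i\frac{u_i}{\mu_i},\quad K=\sum_i\frac{u_i}{\mu_i^2},\quad \theta(j)=\sum_i\frac{j_i}{\mu_i^2}=KE,$$

$$\ell_r(v)=\sum_i\frac{v_i}{\mu_i-r},\qquad G_r=\ell_r(u),\qquad G_r^\pm=\max\{\pm G_r,0\}.$$

A **gap** is one of the $N-2$ intervals $I=(\mu_k,\mu_{k+1})$ not containing $0$. For $v\ge0$, $v\neq0$, and $r\in I$,

$$\partial_r\ell_r(v)\ge(\mu_N-\mu_1)^{-2}\sum_iv_i>0.\tag{3}$$

Hence $\ell_r(v)$ has the sign of $r-w_I(v)$ on $I$, for a unique $w_I(v)\in\bar I$ depending continuously on $v$. On the set $\Sigma=\{j\ge0:\sum_ij_i=1,\ \sum_ij_i/\mu_i=0\}$ we have

$$\ell_r(j)=-r\prod_I(w_I(j)-r)\Big/\prod_i(\mu_i-r).\tag{4}$$

For positive $j$, this follows by comparing zeros and the behavior at infinity. The general case follows by continuity. In particular, the numbers $w_I(j)$ determine $j\in\Sigma$.

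**Definition 2.1 (Weak and entropy solutions of the limit system).** A **weak solution** of (2) is a bounded $u\ge0$, with $\sum_iu_i>0$ a.e., that satisfies (2), including the initial condition, in distributions. For $r$ in a gap it satisfies $\partial_tG_r+\partial_x(rEG_r)=0$, so the fields $\mathbf b_r^\pm=G_r^\pm\,(1,rE)$ have the same divergence

$$m_r:=\partial_tG_r^\pm+\partial_x(rEG_r^\pm).$$

We call $u$ an **entropy solution** if $m_r\le0$ in $\Omega_T$ for all such $r$.

These are the kinetic entropy inequalities of [16]. Every weak solution has $j\in\Sigma$ and $K=K^0$. Thus $E=\theta(j)/K^0$ is bounded above and away from zero, and we set $\Lambda=\max_i|\mu_i|\,\|E\|_\infty$. We also use the Lipschitz potentials given by

$$\partial_xU_i=u_i,\qquad\partial_tU_i=-\mu_ij_i,\qquad U(0,0)=0,\qquad\Psi^r=t+\ell_r(U).$$

They satisfy

$$\partial_x\Psi^r=G_r,\quad\partial_t\Psi^r=-rEG_r,\quad\sum_i\frac{U_i}{\mu_i}=-t,\quad\sum_i\frac{U_i}{\mu_i^2}=\int_0^xK^0.\tag{5}$$

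We do not know whether the concentrations in (1) always remain bounded. We therefore construct global solutions by replacing the permittivity with $\varepsilon(1+\kappa/E)$ and letting $\kappa\to0$.

**Definition 2.2 (Approximate and admissible solutions).** Let $\varepsilon,\kappa\in(0,1]$, and let $u^0_\kappa$ be a standard mollification of $u^0$ at scale $\kappa$. An **approximate solution** is a smooth solution, with $E>0$ and data $(u^0_\kappa,E^0)$, of

$$\partial_tu_i+\mu_i\partial_xj_i=0,\qquad\tau\partial_xL=\rho,\qquad\tau\partial_tL=1-J,\qquad L:=\log E,\quad\tau:=\varepsilon(E+\kappa).\tag{6}$$

We require $j$, $L$ and all their derivatives to be bounded on $\Omega_T$. An **admissible solution** of (1) is a limit of approximate solutions along a sequence $\kappa\to0$, weakly in $L^1_{\rm loc}$ for $u$ and locally uniformly for $E$.

Unless stated otherwise, constants $C$ are independent of $\varepsilon$ and $\kappa$.

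**Lemma 2.1 (Maximum principle for the currents).** An approximate solution exists on $[0,T]$. It satisfies $0\le j_i\le M:=\max\{1,E^0\|u^0\|_\infty\}$ and $\varepsilon E\le E^0+T$.

*Proof.* With $X_i=\partial_t+\mu_iE\partial_x$, the evolution equations in (6) are equivalent to the diagonal hyperbolic system

$$X_ij_i=j_i\partial_tL,\qquad\partial_tL=(1-J)/\tau.\tag{7}$$

It has a local smooth solution, which continues as long as $j$, $L$ and their first derivatives stay bounded. The constraint $\tau\partial_xL=\rho$ propagates, since $\partial_t(\tau\partial_xL-\rho)=\partial_x(\tau\partial_tL+J)=0$.

Along characteristics, $j_i$ stays nonnegative and $X_ij_i\le j_i(1-j_i)/\tau$, so $j_i\le M$. Since $\tau\ge\varepsilon\kappa$, both $\partial_tL$ and $L$ are bounded on bounded time intervals, and then so is $\partial_xL=\rho/\tau$. Differentiating (7) gives a linear transport system for $\partial_xj$ with bounded coefficients and sources. The solution is therefore global. Finally, $\varepsilon\partial_tE\le1$. ∎

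Set $p(E)=E^2/2+\kappa E$ and $Z=-\int_0^tE\rho\,ds$, and let $K^0_\kappa$ be the initial value of $K$. Since $E\rho=\sum_ij_i/\mu_i=\varepsilon\partial_xp(E)$,

$$|Z|\le C_0,\qquad\partial_xZ=K-K^0_\kappa,\qquad\partial_tZ=-\varepsilon\partial_xp(E).$$

We fix the weight $\zeta(x)=\exp(-\lambda\sqrt{1+x^2})$ with $\lambda=c_0/(2C_0)$.

**Lemma 2.2 (Bound on the field).** We have $\iint\zeta E^2\le C$. Moreover, if $\chi=\zeta$ or $0\le\chi\in C^1_c(\mathbb R)$, then

$$\iint\chi\,(K^0_\kappa-K)\,p(E)\le\iint\chi'Z\,p(E).\tag{8}$$

*Proof.* Integration by parts shows that the left side equals the right side minus $\frac1{2\varepsilon}\int\chi Z(T,x)^2dx$. For $\chi=\zeta$ we obtain

$$\frac{c_0}2\iint\zeta p(E)\le\iint\zeta Kp(E)=\iint\zeta\,\theta(j)\Big(\frac E2+\kappa\Big)\le C\iint\zeta(E+1).$$

Young's inequality concludes the proof. ∎

We will use the scalar product $(f,g)=\iint_{\Omega_T}\zeta\frac\tau Efg$ and its norm $\|\cdot\|$, as well as the pair

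$$\eta_*=\frac1E\Big(1+\sum_ij_i\log(Nj_i)\Big),\qquad q_*=\sum_i\mu_ij_i\log(Nj_i).$$

**Lemma 2.3 (Two entropy estimates).** Approximate solutions satisfy $\partial_t\eta_*+\partial_xq_*\le0$ and

$$\sup_{t\le T}\int\zeta\Big(\frac1E+\sum_iu_i|\log u_i|\Big)dx+\|\partial_tL\|+\|E\partial_xL\|\le C.\tag{9}$$

*Proof.* The following identities are justified by smoothing $s\log s$ near zero. From (7),

$$\partial_t\eta_*+\partial_xq_*=\frac{J-1}E\,\partial_tL=-\frac\tau E(\partial_tL)^2.$$

Here $\eta_*\ge1/(2E)$ and $q_*$ is bounded. Testing with $\zeta$ gives the bounds on $1/E$ and $\partial_tL$. Next,

$$\partial_t\sum_i\frac{u_i\log u_i}{\mu_i^2}+\partial_x\Big(\sum_i\frac{j_i\log j_i}{\mu_i}-\varepsilon\partial_x\Gamma(E)\Big)=-\rho\,\partial_xE=-\frac\tau E(E\partial_xL)^2,$$

where $\Gamma(E)=\int_0^E(s+\kappa)\log s\,ds$. Since $\varepsilon E\le C$, we have $\varepsilon|\Gamma(E)|\le C(1+E^2)$. Test with $\zeta$, move both derivatives from $\Gamma(E)$ onto $\zeta$, and use Lemma 2.2. ∎

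These bounds and the Cauchy–Schwarz inequality give, for every $f$,

$$\iint\zeta\,\tau\Big(1+\frac1E\Big)|f|\le\|f\|\Big(C\varepsilon\iint\zeta\,(E^2+E^{-1})\Big)^{1/2}\le C\sqrt\varepsilon\,\|f\|.\tag{10}$$

In particular, $E\rho$, $1-J$ and $1/E-\sum_iu_i$ are $O(\sqrt\varepsilon)$ in $L^1_{\rm loc}$.

**Theorem 2.1 (Existence and consistency).** For each $\varepsilon\in(0,1]$, admissible solutions exist and solve (1), with its initial conditions, in distributions. If (1) has a bounded weak solution on $\Omega_T$, it is the only admissible solution.

*Proof.* In this proof constants may depend on $\varepsilon$. The functions $E$, $\partial_tE$ and $\partial_x(E^2)$ are bounded uniformly in $\kappa$. By (9), $u$ is locally uniformly integrable and $\kappa\log E\to0$ in $L^1_{\rm loc}$. We can thus extract a subsequence and pass to the limit in (6).

Let $(u',E')$ be a bounded weak solution, with potentials $U'$. The last equation of (1) bounds $E'$ away from zero. The quantity $\varepsilon(E+\kappa\log E)-t-\sum_iU_i/\mu_i$ is constant, and the same holds for $(U',E')$ with $\kappa=0$. Hence $|E-E'|\le C(|U-U'|+\kappa)$. Moreover,

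$$X_i(U_i-U_i')=\mu_i(E'-E)u_i',\qquad|U-U'|\le C\kappa\ \text{ at }t=0.$$

Gronwall's inequality gives $|U-U'|+|E-E'|\le C\kappa$. ∎

## 3. Gradient bound on the averaged currents

Fix an approximate solution and let $\nu=1/(3NM)$. We define the **averaged currents** by

$$W_i+\nu\tau\,\partial_tW_i=j_i,\qquad W_i(0,\cdot)=1/N.\tag{11}$$

Thus $W_i$ is an exponential average of $j_i$ in the local time $\int_0^tds/(\nu\tau)$, and $0\le W_i\le M$. We write $a=E/(E+\kappa)\in(0,1)$, so that $\nabla\log\tau=a\nabla L$.

**Lemma 3.1 (Energy estimate for the averaging operator).** If $v+\nu\tau(\partial_tv+c\,v\,\partial_tL)=f$ with $v$ bounded and $|c(t,x)|\le1$, then

$$\|v\|^2+\int\zeta\,\frac{\tau^2v^2}E\Big|_{t=T}dx\le C\big(\|f\|^2+\|(\tau v)(0,\cdot)\|_\infty^2\big).$$

*Proof.* Multiplication by $\tau v/E$ gives

$$\Big(1+\nu(1-J)\big(c-a+\tfrac12\big)\Big)\frac\tau Ev^2+\frac\nu2\,\partial_t\frac{\tau^2v^2}E=\frac\tau Efv.$$

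The first factor is at least $1/2$, because $|1-J|\le NM$. Integrate against $\zeta$. ∎

**Lemma 3.2 (The transport equation for the averages).** Let $g_i=X_iW_i$ for $1\le i\le N$, and let $g_0=(\sum_iW_i-1)/\tau$. Then

$$\|g_i\|^2+\int\zeta\,\frac{\tau^2g_i^2}E\Big|_{t=T}dx\le C\quad(0\le i\le N),\qquad\Big\|\sum_i\partial_tW_i\Big\|\le C.$$

*Proof.* We have $X_i\partial_tW_i=\partial_tg_i-(g_i-\partial_tW_i)\partial_tL$. Applying $X_i$ to (11) and using (7) yields

$$g_i+\nu\tau(\partial_tg_i-g_i\partial_tL)=j_i\partial_tL-(j_i-W_i)(\partial_tL+aX_iL).$$

The right side has bounded norm by (9). At $t=0$, the function $\nu\tau g_i=j_i-1/N$ is bounded. Summing (11) over $i$ gives

$$g_0+\nu\tau(\partial_tg_0+a\,g_0\partial_tL)=-\partial_tL,\qquad g_0(0,\cdot)=0.$$

Lemma 3.1 applies in both cases. Finally, $\nu\sum_i\partial_tW_i=-\partial_tL-g_0$. ∎

So far we control one directional derivative of each $W_i$, and the sum of their time derivatives. We now show that these time derivatives are almost orthogonal. The Jacobians in the proof play the role of the compensating terms of Shizuta and Kawashima [22], here without any smallness assumption.

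**Theorem 3.1 (Gradient bound, uniformly in $\varepsilon$ and $\kappa$).** For every $i$,

$$\|\partial_tW_i\|+\|E\partial_xW_i\|+\|(j_i-W_i)/\tau\|\le C.$$

*Proof.* Let $A=\max_i\|\partial_tW_i\|$, which is finite. Since $\mu_iE\partial_xW_i=g_i-\partial_tW_i$, we have $\|E\partial_xW_i\|\le C(1+A)$. The same identity shows that $D_{ik}=\partial_tW_i\,\partial_xW_k-\partial_xW_i\,\partial_tW_k$ satisfies

$$\mu_i\mu_kE\,D_{ik}=(\mu_k-\mu_i)\,\partial_tW_i\,\partial_tW_k+\mu_ig_k\partial_tW_i-\mu_kg_i\partial_tW_k.\tag{12}$$

On the other hand, $D_{ik}=\partial_t(W_i\partial_xW_k)-\partial_x(W_i\partial_tW_k)$, so

$$\iint\zeta\tau D_{ik}=\int\zeta\tau W_i\partial_xW_k\Big|_{t=T}dx-\iint\zeta\,\partial_t\tau\,W_i\partial_xW_k+\iint\partial_x(\zeta\tau)\,W_i\partial_tW_k.$$

Since $\tau\partial_tW_k$ is bounded, $\tau|\partial_xW_k|\le C(1+\tau^2g_k^2)/E$. The boundary term is therefore bounded, by (9) and Lemma 3.2. By (9) and (10), the other two terms are at most

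$$C\big(\|\partial_tL\|\,\|E\partial_xW_k\|+\|E\partial_xL\|\,\|\partial_tW_k\|+\|\partial_tW_k\|\big)\le C(1+A)$$

in absolute value. Integrating (12) against $\zeta\tau/E$ now gives $|(\partial_tW_i,\partial_tW_k)|\le C(1+A)$ for $i\ne k$. Hence

$$A^2\le\Big\|\sum_i\partial_tW_i\Big\|^2-\sum_{i\ne k}(\partial_tW_i,\partial_tW_k)\le C(1+A).$$

Thus $A\le C$. The last bound follows from (11). ∎

## 4. Compactness argument

Set $V_i=W_i+(1-\sum_kW_k)^+$, so that $V\ge0$ and $\sum_iV_i\ge1$. By (9), Lemma 3.2 and Theorem 3.1,

$$R:=|\partial_tV|+E|\partial_xV|+\frac{|V-j|+|J-1|}\tau\qquad\text{satisfies}\qquad\|R\|\le C.$$

**Lemma 4.1 (Bounded entropy production).** Let $I'$ be a compact subinterval of a gap $I$, and let $w$ be the projection of $w_I(V)$ onto $I'$. For every continuous $\phi$ supported in $I'$ there are pairs $(\eta^\pm,q^\pm)$, with $|\eta^\pm|\le C|u|$ and $|q^\pm|\le C$, such that

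$$|\partial_t\eta^\pm+\partial_xq^\pm|\le C_{I'}\,|\phi(w)|\,\frac\tau ER^2.\tag{13}$$

Moreover, $(\eta^\pm,q^\pm)-\int\phi(r)\mathbf b_r^\pm\,dr=O(\sqrt\varepsilon)$ in $L^1_{\rm loc}$.

*Proof.* Let $\chi_r^+=\mathbf 1_{\{r>w\}}$ and $\chi_r^-=-\mathbf 1_{\{r<w\}}$, and define

$$(\eta^\pm,q^\pm)=\int\phi(r)\,\chi_r^\pm\,\big(\ell_r(u),\ r\ell_r(j)+J-1\big)\,dr.$$

The vector in parentheses is divergence free. By (3), $w$ is a Lipschitz function of $V$. Therefore

$$\partial_t\eta^\pm+\partial_xq^\pm=-\phi(w)\Big(\frac{\ell_w(j)}E\,\partial_tw+\big(w\ell_w(j)+J-1\big)\partial_xw\Big).$$

Where $\phi(w)\ne0$ we have $\ell_w(V)=0$, so $|\ell_w(j)|\le C\tau R$. This proves (13). The last claim follows from $|\chi_r^\pm\ell_r(j)-\ell_r(j)^\pm|\le|\ell_r(j-V)|$ and (10). ∎

Since the densities are not uniformly bounded, we need a variant of the div–curl lemma of Murat and Tartar [20, 24].

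**Lemma 4.2 (A div–curl lemma).** Let $(\eta_n,q_n)$ and $(\eta_n',q_n')$ converge weakly in $L^1$ on a rectangle to $(\eta,q)$ and $(\eta',q')$. Assume that:

- $q_n$ and $q'_n$ are uniformly bounded;
- the divergences $d_n$ and $d_n'$ of the two fields are bounded as measures;
- for all $n$ and a.e. $t$, the integral of $|\eta_n|+|\eta_n'|$ over any $x$-interval of length $h$ is at most $\omega(h)$, where $\omega(0+)=0$.

Then $\eta_nq_n'-\eta_n'q_n\to\eta q'-\eta'q$ in distributions.

*Proof.* By bilinearity we may assume $(\eta,q)=0$. By mollifying at sufficiently small scales, we may assume that the fields are smooth. On a square $S=(t_0,t_0+h)\times(x_0,x_0+h)$ define

$$F_n(t,x)=\frac1h\int_{x_0}^{x_0+h}\Big(\int_\xi^x\eta_n(t,y)\,dy-\int_{t_0}^tq_n(s,\xi)\,ds\Big)d\xi.$$

Then $\partial_xF_n=\eta_n$ and $\partial_tF_n=-q_n+M_n$, with $|M_n(t,x)|\le\int_{x_0}^{x_0+h}|d_n(t,y)|\,dy$. Also $|F_n|\le\omega(h)+Ch$. The sequence $F_n$ is bounded in $W^{1,1}(S)$ and tends weakly to zero, so it tends to zero in measure. For $\varphi\in C_c^1(S)$,

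$$\iint\varphi(\eta_nq_n'-\eta_n'q_n)=-\iint F_n(\eta_n'\partial_t\varphi+q_n'\partial_x\varphi)-\iint\varphi(F_nd_n'+M_n\eta_n').$$

The first integral on the right tends to zero by uniform integrability. The second is bounded by $\|\varphi\|_\infty(\omega(h)+Ch)(|d_n|+|d_n'|)(S)$. For a general test function, sum over a partition of unity with bounded overlap, then let $n\to\infty$ and $h\to0$. ∎

The next lemma is a version of the Young measure reduction by kinetic entropies in [16].

**Lemma 4.3 (Reduction of Young measures).** Let $\langle\cdot\rangle$ be a probability measure for $(j,E)\in\Sigma\times(0,\infty)$ with $\langle1/E\rangle<\infty$. Suppose that

$$(r'-r)\langle EXY\rangle=r'\langle X\rangle\langle EY\rangle-r\langle EX\rangle\langle Y\rangle\tag{14}$$

whenever $r,r'$ lie in the same gap, $X\in\{G_r^+,G_r^-\}$ and $Y\in\{G_{r'}^+,G_{r'}^-\}$. Then $j$ is almost surely constant.

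*Proof.* Otherwise, by (4), some $w_I$ is not constant. There is then an open interval of values $r$ for which both $\langle G_r^\pm\rangle>0$. On it, set $s^\pm(r)=r\langle EG_r^\pm\rangle/\langle G_r^\pm\rangle$.

For $r\le r'$ we have $G_r^+G_{r'}^-=0$, so (14) gives $s^+(r)=s^-(r')=s^+(r')$. For $r<r'$, $X=G_r^+$ and $Y=G_{r'}^+$, the right side of (14) therefore vanishes. The left side is positive because $Y\ge X$, a contradiction. ∎

**Theorem 4.1 (Strong compactness).** Let $(u_n,E_n)$ be approximate solutions with $\varepsilon_n,\kappa_n\to0$. Along a subsequence, $u_n\to u$ in $L^1_{\rm loc}$ and $E_n\to E$ in $L^2_{\rm loc}$, where $u$ is a weak solution of (2) with field $E$. Moreover:

1. $\partial_t\eta_*+\partial_xq_*\le0$ in $\Omega_T$;
2. $m_r$ is a Radon measure on $\Omega_T$ for a.e. $r$ in each gap.

*Proof.* *The currents.* By Lemma 2.2, (9) and (10), a subsequence of $(j_n,E_n)$ generates a Young measure on $\Sigma\times(0,\infty)$ with $\langle1/E\rangle<\infty$ a.e. Both $u_n$ and $1/E_n$ are locally uniformly integrable.

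By (9) and (13), Lemma 4.2 applies to any two pairs from Lemma 4.1. A countable dense family of functions $\phi$, together with continuity in $(r,r')$, gives (14) at a.e. point. By Lemma 4.3, $j_n$ converges locally in measure to some $j$ with values in $\Sigma$.

*The field.* We use a monotonicity argument of Minty type. The functions $\bar E_n=\theta(j_n)/K^0_{\kappa_n}$ are bounded and converge locally in measure to $E:=\theta(j)/K^0$. Since $K^0_{\kappa_n}-K_n=K^0_{\kappa_n}(E_n-\bar E_n)/E_n$,

$$\frac{c_0}2(E_n-\bar E_n)^2\le(K^0_{\kappa_n}-K_n)\big(p(E_n)-p(\bar E_n)\big).\tag{15}$$

The functions $Z_n$ tend to zero in $L^1_{\rm loc}$ by (10). They are uniformly Lipschitz in $t$, and locally equicontinuous in $x$ by (9). So $Z_n\to0$ locally uniformly, and $K_n-K^0_{\kappa_n}=\partial_xZ_n\rightharpoonup0$ in $L^1_{\rm loc}$.

Integrate (15) against $0\le\chi\in C_c^1(\mathbb R)$. The term with $p(\bar E_n)$ tends to zero. The term with $p(E_n)$ has nonpositive upper limit, by (8) and Lemma 2.2. Hence $E_n\to E$ in $L^2_{\rm loc}$. Uniform integrability gives $u_n\to u:=j/E$ and the convergence of $\eta_*$ in $L^1_{\rm loc}$. This proves (2) and property 1.

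*The entropy productions.* Fix $I'$ and an open set $O\Subset\Omega_T$. The images of the measures $C_{I'}\frac\tau ER^2\mathbf 1_O\,dx\,dt$ under $w_n$ have bounded mass. Let $\omega$ be a weak limit point of them. By Lemma 4.1,

$$\Big|\int\phi(r)\,m_r(\varphi)\,dr\Big|\le\|\varphi\|_\infty\int|\phi|\,d\omega\qquad\text{for }\varphi\in C_c^1(O).$$

Since $r\mapsto m_r(\varphi)$ is continuous, $m_r$ is a finite measure on $O$ at each interior point of $I'$ where $\omega$ has finite density. Exhausting the gaps and $\Omega_T$ gives property 2. ∎

## 5. Entropy admissibility of the limit

In this section $u$ is a weak solution of (2) with properties 1 and 2 of Theorem 4.1. We show that its one entropy inequality implies all the kinetic ones. For convex scalar laws, implications of this kind are due to [21, 11].

The bi-Lipschitz change of variable $y=\int_0^xK^0$, with new unknowns $u/K^0$ and $EK^0$, preserves the equations, both properties and the sign of $m_r$. We may therefore assume $K^0\equiv1$, so that $E=\theta(j)$.

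We use three known facts.

- **(F1)** If $\Psi:\mathbb R^2\to\mathbb R$ is Lipschitz with compact support, then for a.e. $c$ each connected component of $\{\Psi=c\}$ is a point or a simple closed curve [1, Theorem 2.5].
- **(F2)** An integral 1-current is a countable sum of oriented simple Lipschitz curves whose masses and boundary masses add up to its own [13, 4.2.25].
- **(F3)** If the divergence of a bounded planar field is a Radon measure, it vanishes on $\mathcal H^1$-null sets. The product of the field with the indicator of a Lipschitz domain again has measure divergence [6].

For scalar laws, concentration of entropy production on curves is studied in [19, 2]. Here we obtain it from the level sets of $\Psi^r$.

**Lemma 5.1 (Concentration on curves).** If $m_r$ is a Radon measure, it is concentrated on countably many Lipschitz graphs $x=\gamma(t)$.

*Proof.* We work locally and omit $r$. By (5) and the coarea formula,

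$$\mathbf b^\pm\,dx\,dt=\int\mathbf b_c^\pm\,dc,\qquad\mathbf b_c^\pm=\frac{\mathbf b^\pm}{|\nabla\Psi|}\,\mathcal H^1|_{\{\Psi=c\}}.$$

Since $\mathbf b^\pm\cdot\nabla\Psi=0$, we have $\operatorname{div}(\beta(\Psi)\mathbf b^\pm)=\beta(\Psi)m$ for $\beta\in C^1$. Hence, for every test function $\varphi$, the image of $\varphi m$ under $\Psi$ has density $c\mapsto(\operatorname{div}\mathbf b_c^\pm)(\varphi)$. Disintegration gives

$$m=\int m^c\,dc,\qquad\operatorname{div}\mathbf b_c^\pm=m^c,$$

with $m^c$ a finite measure on $\{\Psi=c\}$ for a.e. $c$.

For a.e. $c$, the fields $\mathbf b_c^\pm$ are thus locally integral currents of multiplicity one. They occupy complementary parts of the level set, up to an $\mathcal H^1$-null set. They point forward in time with speed at most $\Lambda$. Restrict them to a generic disc and apply (F2). The resulting curves are $\Lambda$-Lipschitz graphs, with pairwise $\mathcal H^1$-null intersections. None is closed, so there are finitely many. In particular, $m^c$ is locally a finite sum of atoms.

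At an atom $P$, an arc of $\mathbf b_c^+$ and an arc of $\mathbf b_c^-$ either both start or both end. By (F1), no third arc contains $P$. So in a small disc around $P$, the level set is $\mathcal H^1$-null outside one closed half of the cone $|x-x_P|\le\Lambda|t-t_P|$. A closed $\mathcal H^1$-null set does not disconnect a planar domain. Consequently, either $\Psi\le c$ or $\Psi\ge c$ throughout the part of the disc outside the cone. We shrink the disc so that it contains no other atom of $m^c$.

Divide the atoms of all these levels into countably many classes. Within a class, the same inequality holds, the discs have radius at least $1/n$, and the mutual distances are less than $1/n$. Suppose two points $P,P'$ of a class lay outside each other's cones. Then $\Psi(P)=\Psi(P')$, so they would be atoms of the same $m^c$, which is excluded. Each class therefore lies on a $\Lambda$-Lipschitz graph. ∎

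The next proof follows the blow-up method of Vasseur [25]. Talamini [23] uses the corresponding reduction to a half-plane with constant kinetic traces for $2\times2$ systems. Brackets $[\,\cdot\,]$ denote the right value minus the left value.

**Lemma 5.2 (Blow-up along a curve).** Let $\mathcal R$ be a countable set, dense in each gap, for which all $m_r$ are Radon measures. Let $\gamma$ be Lipschitz. For a.e. $t_0$, with $s=\gamma'(t_0)$, some sequence of rescalings $u(t_0+ht,\gamma(t_0)+hx)$, $h\to0$, converges in $L^1_{\rm loc}(\mathbb R^2)$ to a function that is constant on each side of $x=st$. For $r\in\mathcal R$, the density of $m_r$ with respect to $dt$ on the graph equals $[(rE-s)G_r^+]$ at $t_0$.

*Proof.* Consider the divergences of $\mathbf b_r^\pm\mathbf 1_{\{x>\gamma(t)\}}$ and $\mathbf b_r^\pm\mathbf 1_{\{x<\gamma(t)\}}$ for $r\in\mathcal R$. They are measures by (F3). By Besicovitch differentiation, at a.e. $t_0$ their rescalings are locally bounded and converge to constant multiples of $dt$ on the line $x=st$. The constants are their densities on the graph. We may also assume that $U(t,\gamma(t))$ has a derivative $b$ at $t_0$.

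Lemmas 4.2 and 4.3 give a strongly convergent subsequence of rescalings. The formula for the density follows once we show that the limit is constant on each side. We keep the same notation for this limit and consider $\Pi=\{x>st\}$. The other side is treated by the reflection $(t,x)\mapsto(-t,-x)$.

For $r\in\mathcal R$, the fields $\mathbf b_r^\pm$ are divergence free in $\Pi$ and have constant normal traces. So there are Lipschitz functions $F^\pm$ with

$$\partial_xF^\pm=G_r^\pm,\qquad\partial_tF^\pm=-rEG_r^\pm,\qquad F^\pm(t,st)=c^\pm t.$$

By (5), $c^+-c^-=1+\ell_r(b)$, which vanishes for only finitely many $r$. For any other $r$, suppose first that $c^+\ne0$, and set

$$\Theta=F^--\frac{c^-}{c^+}F^+,\qquad v_n=\min\{|\Theta|,(n-F^+)^+\}.$$

Then $\partial_tv_n+rE\partial_xv_n=0$, and $v_n=0$ on $\partial\Pi$. Thus $v_n|G_r|\mathbf 1_\Pi$ is a nonnegative solution in the plane of the continuity equation with bounded velocity $rE$. It vanishes whenever $c^+t\ge n$, because $F^+\ge c^+t$. Integration over forward or backward trapezoids shows that it vanishes identically.

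Letting $n\to\infty$ gives $\Theta G_r=0$. Hence $\partial_x(\Theta^2)=0$, and $\Theta\equiv0$. So $G_r^-=(c^-/c^+)G_r^+$, which forces $G_r^-=0$. In the same way, $c^-\ne0$ gives $G_r^+=0$.

For a dense set of $r\in I$, we therefore have either $w_I\le r$ a.e. in $\Pi$ or $w_I\ge r$ a.e. in $\Pi$. So each $w_I$ is constant, and by (4) so are $j$ and $E=\theta(j)$. ∎

**Lemma 5.3 (One entropy selects the shocks).** Let two constant states, separated by $x=st$, solve (2) and satisfy $[q_*-s\eta_*]\le0$. Then $[(rE-s)G_r^+]\le0$ for every $r$ in a gap.

*Proof.* Let $z=s/E$, and denote the two sides by $\mathsf L$ and $\mathsf R$. The Rankine–Hugoniot conditions say that $n_i=(\mu_i-z)j_i$ is the same on both sides. We claim that $z^{\mathsf L}\le z^{\mathsf R}$.

Suppose $z^{\mathsf R}<z^{\mathsf L}$. A species with $\mu_i\in(z^{\mathsf R},z^{\mathsf L})$ is absent on both sides, and we omit it. If $n_i\ne0$, then $\mu_i\notin[z^{\mathsf R},z^{\mathsf L}]$. Therefore

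$$[q_*-s\eta_*]=\sum_{n_i\ne0}n_i\log\frac{\mu_i-z^{\mathsf L}}{\mu_i-z^{\mathsf R}}+z^{\mathsf L}-z^{\mathsf R}=-\int_{z^{\mathsf R}}^{z^{\mathsf L}}f(\xi)\,d\xi,$$

where

$$f(\xi)=\sum_i\frac{n_i}{\mu_i-\xi}-1=(\xi-z^{\mathsf R})\,\ell_\xi(j^{\mathsf R})=(\xi-z^{\mathsf L})\,\ell_\xi(j^{\mathsf L}).$$

Both functions $\ell_\xi$ have positive derivative in $\xi$. At an interior point where $f\ge0$, the first product gives $f'>0$ and the second gives $f'<0$. Hence $f<0$ throughout, contradicting the entropy inequality. This proves the claim.

Now $\sigma=(rE-s)G_r=(r-z)EG_r$ is the same on both sides, and $[(rE-s)G_r^+]=\sigma\,[\mathbf 1_{\{G_r>0\}}]$. For either sign of $\sigma$, this can be positive only if $z^{\mathsf R}<r<z^{\mathsf L}$. ∎

**Theorem 5.1 (Entropy admissibility).** Every limit in Theorem 4.1 is an entropy solution of (2).

*Proof.* Take any $r$ for which $m_r$ is a measure, and include it in $\mathcal R$. The equations and the inequality for $\eta_*$ pass to the blow-up limits of Lemma 5.2. By Lemma 5.3 and (F3), $m_r$ is nonpositive on every Lipschitz graph. Lemma 5.1 gives $m_r\le0$. This holds for a.e. $r$, and by continuity for all $r$. ∎

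## 6. Uniqueness and proof of the convergence result

The results of [4, 5] assume strict hyperbolicity, which can fail when species are absent. We therefore give a direct uniqueness proof, modeled on the two inequalities in the Hopf–Lax formula. For $d\in\mathbb R^N$ write

$$f_d(r)=\sum_{d_i\ne0}\frac{d_i}{r-\mu_i}.$$

**Lemma 6.1 (An inequality for all weak solutions).** Let $u$ be a weak solution, let $t_P\ge t_Q$, and set $d=U(P)-U(Q)$. If $r\in(\mu_1,\mu_N)$ is a critical point of $f_d$, then $f_d(r)\le t_P-t_Q$.

*Proof.* First let $r\in(\mu_1,\mu_N)$ be any number other than a mobility. The identities (5) hold for such $r$. Put $Y=\partial_r\Psi^r$. Since $\partial_xY=\partial_rG_r$ is bounded away from zero, $(t,Y)$ are bi-Lipschitz coordinates. In these coordinates,

$$\partial_t\Psi^r=\frac{EG_r^2}{\partial_rG_r}\ge0,\qquad|\partial_Y\Psi^r|=\frac{|G_r|}{\partial_rG_r}\le\mu_N-\mu_1.$$

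We have $\Psi^r(P)-\Psi^r(Q)=t_P-t_Q-f_d(r)$ and $Y(P)-Y(Q)=-f_d'(r)$. Hence

$$f_d(r)\le t_P-t_Q+(\mu_N-\mu_1)|f_d'(r)|.$$

By continuity, this also holds at mobilities that are not poles of $f_d$. ∎

**Lemma 6.2 (Backward trajectories).** Let $u$ be an entropy solution, $Q=(t,x)$, $0<h\le t$, and let $r$ lie in a gap. There is $Q'=(t-h,x')$ with $|x-x'|\le\Lambda h$ such that

$$U_i(Q)-U_i(Q')=(r-\mu_i)h_i,\qquad h_i\ge0,\qquad\sum_ih_i=h.$$

*Proof.* Let $\Delta$ be the backward triangle with vertex $Q$, height $h$ and side speeds $\pm\Lambda$. We first show that $\Psi^r$ takes the value $\Psi^r(Q)$ on its base. Otherwise, choose a smooth $\beta\ge0$, positive at $\Psi^r(Q)$, such that $\beta(\Psi^r)$ vanishes near the base. Then

$$\operatorname{div}\big(\beta(\Psi^r)|G_r|(1,rE)\big)=2\beta(\Psi^r)m_r\le0,$$

so $\beta(\Psi^r)G_r=0$ in $\Delta$. By (5), $\int_0^{\Psi^r}\beta$ is constant on $\Delta$, a contradiction.

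Iterating with step $h/n$ and applying the Arzelà–Ascoli theorem, we obtain a backward $\Lambda$-Lipschitz graph from $Q$ on which $\Psi^r$ is constant.

By (3), $G_r\ne0$ a.e. for all but countably many $r$. Fix such an $r$. By the coarea formula, for a.e. $c$ the following holds at $\mathcal H^1$-a.e. point of $\{\Psi^r=c\}$: the function $U$ is differentiable with its prescribed gradient, $j\in\Sigma$, and $G_r\ne0$. A Lipschitz graph in such a level set has speed $rE$. Along it, $dU_i/dt=(r-\mu_i)j_i$. This proves the claim for $Q$ on these levels, with $h_i=\int j_i\,dt$.

Such points are dense, since $\Psi^r$ is not constant on any open set. Compactness and the continuity of $U$ give the claim for all $Q$, $h$ and $r$. ∎

**Theorem 6.1 (Uniqueness).** Under Assumption 2.1, (2) has at most one entropy solution.

*Proof.* Let $U$ and $\tilde U$ be the potentials of two entropy solutions. Suppose that $B=\tilde U(P)-U(P)\ne0$ at some point $P$. Then $t_P>0$.

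*Step 1: an interval on which $f_B$ has a sign.* By (5), $f_B(0)=f_B'(0)=0$. If $f_B$ has $n$ poles, it therefore has at most $n-3$ other zeros. At least $n-2$ intervals between consecutive poles do not contain $0$. So $f_B$ has no zero on one of them, say $(\mu_{k_0},\mu_{l_0})$. After exchanging the solutions if necessary, $f_B$ is positive there, and it tends to $+\infty$ at both ends.

With $e=\mathbf e_{k_0}-\mathbf e_{l_0}$, we can thus choose $\delta\in(0,1)$ such that

$$f_{B-\delta e}\ge2\delta t_P\quad\text{on }(\mu_{k_0},\mu_{l_0}).\tag{16}$$

*Step 2: descent to the initial line.* For $Q$ in the closed backward $\Lambda$-cone of $P$, with $t_Q\geq0$, set $d(Q)=U(P)-U(Q)+\delta e$. Call a triple $(Q,k,l)$ with $k_0\le k<l\le l_0$ *good* if $d=d(Q)$ satisfies:

- $d_i\ge0$ for $i<l$, $d_i\le0$ for $i>k$, and $d_k>0>d_l$;
- $f_d\ge(1-\delta)(t_P-t_Q)$ on $(\mu_k,\mu_l)$.

The triple $(P,k_0,l_0)$ is good. Choose a good triple $(Q_0,k,l)$ with $l-k$ minimal. The points $Q$ for which $(Q,k,l)$ is good, $d_k(Q)\ge d_k(Q_0)$ and $d_l(Q)\le d_l(Q_0)$ form a compact set. Choose one with $t_Q$ minimal. We claim that $t_Q=0$.

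Suppose not. The function $f_{d(Q)}$ is strictly convex on $(\mu_k,\mu_l)$ and tends to $+\infty$ at both ends. Let $r_0$ be its minimizer. Choose $r>r_0$ so close to $r_0$ that $(r_0,r]$ contains no mobility and

$$\frac{r-\mu_i}{\xi-\mu_i}\ge1-\delta\qquad\text{whenever }\mu_i\ne r_0,\tag{17}$$

for all $\xi$ in some neighborhood $O\subset(\mu_k,r)$ of $r_0$. This $r$ lies in a gap. Let $Q'$ be given by Lemma 6.2 for a small $h$, so that

$$d_i(Q')=d_i(Q)+(r-\mu_i)h_i.$$

These entries are nonnegative for $\mu_i<r$ and nonpositive for $\mu_i>r$. They are nonzero whenever $h_i>0$. Let $k'$ be the last index with a positive entry and $l'$ the first with a negative entry. Then $k\le k'<l'\le l$. For $\xi\in(\mu_{k'},\mu_{l'})$,

$$f_{d(Q')}(\xi)=f_{d(Q)}(\xi)+\sum_{h_i>0}h_i\,\frac{r-\mu_i}{\xi-\mu_i},$$

and every ratio in the sum is positive.

If $\xi\in O$, every ratio is at least $1-\delta$. This is (17) when $\mu_i\ne r_0$, and it follows from $\mu_i<\xi<r$ when $\mu_i=r_0$. If $\xi\notin O$, strict convexity gives $f_{d(Q)}(\xi)\ge f_{d(Q)}(r_0)+h$ for $h$ small. In both cases,

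$$f_{d(Q')}(\xi)\ge(1-\delta)(t_P-t_Q+h).$$

So $(Q',k',l')$ is good, and minimality of $l-k$ gives $(k',l')=(k,l)$. Since $d_k$ has not decreased and $d_l$ has not increased, this contradicts the minimality of $t_Q$.

*Step 3: conclusion.* As $t_Q=0$, we have $U(Q)=\tilde U(Q)$. Thus

$$\tilde d:=\tilde U(P)-\tilde U(Q)=d(Q)+B-\delta e.$$

On $(\mu_k,\mu_l)$ the function $f_{\tilde d}$ has no poles, and (16) gives

$$f_{\tilde d}\ge f_{d(Q)}+2\delta t_P\ge(1+\delta)t_P.$$

It tends to $+\infty$ at both ends, so it has a critical point. This contradicts Lemma 6.1 for the second solution. ∎

We can now state the main result.

**Theorem 6.2 (Convergence to the entropy solution).** Let Assumption 2.1 hold and let $T>0$. Then (2) has a unique entropy solution $u$, with field $E=1/\sum_iu_i$. For any admissible solutions $(u^\varepsilon,E^\varepsilon)$ of (1), in particular for any bounded weak solutions, and any compact $\mathcal K\subset[0,T]\times\mathbb R$,

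$$\lim_{\varepsilon\to0}\Big(\|u^\varepsilon-u\|_{L^1(\mathcal K)}+\|E^\varepsilon-E\|_{L^2(\mathcal K)}\Big)=0,\qquad\Big\|\sum_i\frac{u_i^\varepsilon}{\mu_i}\Big\|_{L^2(\mathcal K)}\le C_{\mathcal K}\sqrt\varepsilon.$$

*Proof.* Theorems 4.1, 5.1 and 6.1 give existence and uniqueness of $u$. They also show that the approximate solutions converge to $(u,E)$ in the stated norms as $(\varepsilon,\kappa)\to(0,0)$, with no relation between the parameters. Thus, given $\delta>0$, the error is at most $\delta$ whenever both parameters are small enough. By weak lower semicontinuity as $\kappa\to0$, the same bound holds for admissible solutions.

Finally, $\varepsilon(\partial_xE)^2\le\frac\tau E(E\partial_xL)^2$ for approximate solutions. So (9) gives $\varepsilon\|\partial_xE^\varepsilon\|_{L^2(\mathcal K)}^2\le C_{\mathcal K}$, and Gauss's law in (1) yields the last estimate. ∎

## 7. An illustration: the moving boundary

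Take one anion and two cations, $\mu_1<0<\mu_2<\mu_3$. Initially, let one cation occupy $x<0$ and the other $x>0$, with any $K^0$ allowed by Assumption 2.1. In a zone containing only the anion and cation $k$, one finds $\theta=1/(|\mu_1|\mu_k)$. That cation therefore moves with speed $1/(|\mu_1|K^0)$, whatever its mobility.

Consequently, a sharp boundary at $x=\gamma(t)$, where

$$\int_0^{\gamma(t)}K^0\,dx=\frac t{|\mu_1|},$$

gives a weak solution of (2) for either order of the cations. In the notation of Lemma 5.3, $z^{\mathsf L}$ and $z^{\mathsf R}$ are the mobilities of the left and right cation. This solution is entropic exactly when the faster cation leads. By Theorem 6.2, the solutions of (1) converge to the sharp boundary in that case, and do not converge to it in the other.

## 8. Future work

Our result does not cover molecular diffusion that vanishes together with the permittivity. With diffusion, the maximum principle of Lemma 2.1 is lost, and Section 3 depends on it. Theorems 5.1 and 6.1 use only properties of the limit, so they would apply once the conclusions of Theorem 4.1 were available.

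It also remains to decide whether the concentrations in (1) can become unbounded for fixed $\varepsilon$, and whether every weak solution is then admissible. Further questions are a convergence rate for the concentrations, and the case of a prescribed voltage.
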